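\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\PSL}{\operatorname{PSL}(2,\mathbb{C})}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GL}{\mathcal{GL}}
\newcommand{\RR}{\mathcal{R}}

\title[Grafting and Schottky traintracks]
{$2\pi$-Grafting and Schottky traintracks:\\ a short proof of Baba's theorem}
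\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baba proved that two complex projective structures on a closed surface with the
same purely loxodromic holonomy can be $2\pi$-grafted to a common structure. We
give a short proof, which lifts round circles through developing maps and needs
no estimates on pleated surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work on a closed oriented surface $S$ of genus at least two. A complex
projective structure on $S$ has a holonomy representation
$\rho\colon\pi_1(S)\to\PSL$, and we write $\PP_\rho$ for the set of marked
structures whose holonomy is $\rho$. This set is nonempty exactly when $\rho$ is
non-elementary and lifts to $\operatorname{SL}(2,\C)$ \cite{GKM}. One moves
within it by \emph{($2\pi$-)grafting}, that is, by cutting a structure along a
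suitable loop and gluing in a projective cylinder (\S\ref{s:grafting}). Gallo,
Kapovich and Marden asked:

\begin{question}[{Grafting Conjecture, \cite[\S12.1]{GKM}}]
Can any two elements of $\PP_\rho$ be connected by grafts and their inverses?
\end{question}

For quasifuchsian $\rho$ the answer is yes by Goldman's classification
\cite{Goldman}, and two structures even have a common graft \cite{Ito,CDF}.
Schottky holonomy is treated in \cite{Baba12}. Call $\rho$ \emph{purely
loxodromic} if it sends every nontrivial element to a loxodromic; almost every
holonomy representation has this property. Our purpose is to give a short proof
of the following theorem.

\begin{theorem}[Baba \cite{Baba17}]\label{main}
Let $\rho$ be purely loxodromic and let $C_\sharp,C_\flat\in\PP_\rho$. Then there
are a finite sequence of grafts along loops
\[
C_\sharp=C_0\xrightarrow{\Gr_{\ell_1}}C_1\xrightarrow{\Gr_{\ell_2}}\cdots
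\xrightarrow{\Gr_{\ell_n}}C_n
\]
and an admissible multiloop $M$ on $C_\flat$ such that $C_n=\Gr_M(C_\flat)$.
\end{theorem}

Baba's proof, the only earlier one we know, occupies two papers. The first
\cite{Baba15} compares structures whose bending laminations meet at small angles,
using a stability theorem for pleated surfaces. The second \cite{Baba17} finds
the limit of the Thurston coordinates under repeated grafting, and uses it to
steer the bending lamination of $C_\sharp$ toward that of $C_\flat$. We need
neither result, and we do not recover them. We use Thurston coordinates for the
two given structures, but never for a grafted one.

Instead we use \emph{Schottky traintracks} (Definition \ref{d:schottky}). These
are traintracks whose ties are equivariantly labeled by round circles in
ping-pong position. They depend on $\rho$ alone. Such a traintrack is
\emph{admissible} on $C\in\PP_\rho$ if, after an isotopy, every tie develops into
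its circle. The main new step is that a single admissible multiloop is enough to
make a whole traintrack admissible.

\begin{theorem}\label{lifting}
Let $T$ be a Schottky traintrack for an arbitrary representation $\rho$. Let $M$
be an admissible multiloop on $C\in\PP_\rho$ whose isotopy class is fully carried
by $T$. Then $T$ is admissible on $\Gr_M^n(C)$ for some $n\geq1$.
\end{theorem}

Several ideas below are Baba's. Traintracks with circular ties, and the comparison
of structures by integer weights on their branches, come from \cite{Baba15}. Our
Lemma \ref{graft} and Propositions \ref{compare} and \ref{exist} are versions of
results there; see also \cite{Baba10}. Traveling through laminations that spiral
onto closed leaves, and attaching half-infinite grafting cylinders, come from
\cite{Baba17}. Pulling back Schottky circles by a developing map is the method of
\cite{Baba12}, in the spirit of \cite{Goldman}. The completions of
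\S\ref{s:polygons} are truncated forms of Nevanlinna's surfaces with finitely many
logarithmic ends \cite{Nevanlinna}, and the spiral in Proposition \ref{diagonals}
is akin to those in \cite{Ito,CDF}. We prove all that we need of this. Apart from
standard facts on laminations and isotopy, we quote three classical results:
Thurston's parametrization of projective structures, the cell decomposition of
Teichm\"uller space by arc systems, and the connectedness of the curve graph.

\subsection{Outline of the proof of Theorem \ref{main}}
\emph{Part 1.} Each of $C_\sharp$ and $C_\flat$ has a maximal admissible Schottky
traintrack (\S\ref{s:exist}). Two structures that share such a traintrack have a
common graft (\S\ref{s:polygons}). By Theorem \ref{lifting}, it therefore suffices
to graft $C_\sharp$ until some multiloop fully carried by the traintrack of
$C_\flat$ becomes admissible. Theorem \ref{lifting} also lets us pass from one
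multiloop on a Schottky traintrack to all the others. Purely loxodromic holonomy
supplies enough Schottky traintracks (\S\ref{s:schottky}) to reach the required
multiloop in finitely many such steps (\S\ref{s:travel}).

\emph{Part 2.} To prove Theorem \ref{lifting}, we cut $C$ along $M$ and attach
half-infinite grafting cylinders. In the universal cover, the preimage of each
relevant circle has exactly two ends, so it contains exactly one line. These lines
fit together to form the switches of $T$.

\section{Preliminaries}

General references are \cite{CEG,PH} for laminations and traintracks, and
\cite{FM} for curves and arcs.

\subsection{Projective structures}
We fix $\rho$ and regard $C\in\PP_\rho$ as a $\rho$-equivariant
orientation-preserving local homeomorphism $f\colon\tilde S\to\rs$, up to isotopy
of $S$. Any representative is called a \emph{developing map} of $C$. A tilde
denotes the full preimage in the universal cover $\tilde S$, and all choices in
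$\tilde S$ are made equivariantly. \emph{Loops} are simple and essential. A
\emph{multiloop} is a finite union of disjoint loops, which may be parallel.

The closed annulus between two disjoint closed round disks in $\rs$ is M\"obius
equivalent to some $\{1\leq|z|\leq R\}$, so it is foliated by \emph{concentric}
circles. A \emph{crossing arc} is a simple arc that joins its two boundary circles
and otherwise lies in its interior.

\subsection{Grafting}\label{s:grafting}
(See \cite{Goldman}.) A loop $\ell$ is \emph{admissible} if its holonomy is
loxodromic and $f$ is injective on a lift $l$ of $\ell$. Let $\Fix(l)$ be the pair
of fixed points of the holonomy along $l$, and let $U_l\cong\C$ be the universal
cover of $\rs\setminus\Fix(l)$, with deck group $2\pi i\Z$. Then $f|l$ lifts to a
line in $U_l$ that is disjoint from its deck translates. The stabilizer of $l$
acts on $U_l$ by translations preserving this line.

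The \emph{$n$-fold graft} $\Gr^n_\ell(C)\in\PP_\rho$ is obtained by inserting,
along each lift $l$, the strip of $U_l$ between this line and its $n$th deck
translate. It is the result of $n$ successive grafts. Likewise, grafting along an
admissible multiloop means grafting along its loops one after another.

\subsection{Traintracks}
A \emph{traintrack} $T\subset S$ is a subsurface assembled from finitely many
rectangles, its \emph{branches}, each foliated by vertical arcs called
\emph{ties}. Branches meet only at switches. A \emph{switch} is a vertical edge
$s$ of one branch, to which one or more disjoint vertical edges are attached from
the other side, the outermost ones containing the endpoints of $s$. Every vertical
edge lies in exactly one switch. The intervals of $s$ left uncovered are
\emph{gaps}.

We require each complementary region to be a disk with at least two gaps in its
boundary. We call it a \emph{polygon}, and the boundary arcs between consecutive
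gaps are its \emph{sides}. We call $T$ \emph{maximal} if no polygon has more than
three gaps. A \emph{diagonal extension} of $T$ adds disjoint branches inside the
polygons, each joining two different gaps, with at most one for each pair of gaps.

A lamination or multiloop is \emph{carried} by $T$ if it can be isotoped into the
interior of $T$, transverse to the ties. It is \emph{fully carried} if it then
meets every branch. A \emph{weight} assigns an integer to each branch so that the
totals on the two sides of each switch agree. Nonnegative weights are exactly the
strand counts of carried systems of disjoint closed curves.

Let $\GL$ be the compact space of geodesic laminations with the Hausdorff
topology. A multiloop defines a point of $\GL$. Being carried by $T$ and being
fully carried by $T$ are open conditions in $\GL$. The \emph{maximal} laminations,
whose complementary regions are ideal triangles, form a closed subset.

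\begin{construction}\label{boxes}
Let $\lambda\in\GL$ have ideal polygons as complementary regions. Choose a point
in each minimal sublamination, and around it a small rectangle, or \emph{box}, that
the leaves cross horizontally and whose horizontal edges miss $\lambda$. Every
half-leaf meets a box. Hence the rest of $\lambda$ consists of compact
\emph{segments}, which fall into finitely many parallel families. Take the rectangle
between the two outermost segments of each family, and the part of each box between
its outermost leaves. Thickening their union slightly in the vertical direction
gives a traintrack $T$ that fully carries $\lambda$.

The polygons of $T$ are the complementary regions of $\lambda$ with their spikes cut
off, and possibly some pieces of spikes, which have two gaps. Thus $T$ is maximal if
$\lambda$ is. A lamination containing $\lambda$ arises by adding diagonals to ideal
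polygons, so it is carried by a diagonal extension of $T$.
\end{construction}

\subsection{Spun laminations}
Let $a$ be a multiloop without parallel components, and let $m$ be a multiloop in
minimal position with $a$ such that $a\cup m$ cuts $S$ into disks. We say that $m$
\emph{fills with} $a$. The \emph{spun lamination} $\lambda(a,m)$ is the limit in
$\GL$ of the images of $m$ under left Dehn twists about the components of $a$, as
all the twisting numbers tend to infinity. It consists of $a$ and one isolated leaf
for each isotopy class of arcs of $m\setminus a$. These leaves spiral onto both
sides of every component of $a$, and the complementary regions are ideal polygons.

We use the following theorem of Harer, Mumford and Thurston (\cite{Harer}; see also
\cite{BE,Mondello}). Let $\Sigma$ be a connected punctured surface of finite type
and negative Euler characteristic. Consider the isotopy classes of systems of
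disjoint, essential, pairwise non-isotopic arcs between punctures that cut $\Sigma$
into disks, with positive real coefficients on the arcs. Those for which the
coefficients of the arc ends at each puncture sum to $1$ form a space homeomorphic
to the Teichm\"uller space of $\Sigma$. We need only that this space is connected.

\begin{lemma}\label{arcs}
Let $a$ be a loop.
\begin{enumerate}
\item[(i)] Some $\lambda(a,m)$ is maximal.
\item[(ii)] Any two laminations of the form $\lambda(a,m)$ are joined by a finite
sequence of such laminations, each containing or contained in the next.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the two ends of $S\setminus a$ as punctures. Call an arc system
\emph{balanced} if it cuts $S\setminus a$ into disks and admits positive coefficients
with equal sums at the two punctures. The coefficients can then be taken to be
integers, and parallel copies of the arcs can be joined across $a$. So the balanced
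systems are exactly those that come from multiloops $m$ filling with $a$.

(i) Each component of $S\setminus a$ has positive genus. Hence there are two disjoint
essential arcs, one with both ends at the first puncture and one with both ends at the
second. Extend them to an ideal triangulation. Any positive coefficients on it can be
balanced by increasing the coefficient of one of these two arcs.

(ii) Apply the quoted theorem to each component of $S\setminus a$. The balanced
systems, with coefficients summing to $1$ at each puncture, form a connected space.
Every system near a given one contains all the arcs of the given one. Hence the
classes of the equivalence relation generated by inclusion are open, and there is only
one class.
\end{proof}

\subsection{Thurston coordinates}\label{s:thurston}
(See \cite{KT,KP}, or the survey \cite{Baba19}.) Thurston showed that every
projective structure $C$ on $S$ arises from a hyperbolic surface $\tau$ bent along a
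measured geodesic lamination $L$, possibly empty. We use the following part of this
description. There is a marking-preserving \emph{collapsing map}
$\kappa\colon C\to\tau$, which collapses an annulus onto each closed leaf of $L$ and is
injective elsewhere. Let $\lambda$ be a geodesic lamination containing the support
$|L|$. Then $\Lambda=\kappa^{-1}(\lambda)$ is a lamination on $C$, in which the annuli
are foliated by closed leaves. For each $p\in\tilde\Lambda$ and each direction along its
leaf, there is a M\"obius coordinate $z_p$ on $\rs$, depending continuously on these
data, in which:
\begin{itemize}
\item $f(p)=1$, and $f$ maps the leaf through $p$ homeomorphically onto $(0,\infty)$;
\item along this leaf, $\log f$ is the signed arclength of its image under $\kappa$;
\item the fiber of $\kappa$ through $p$, a point or an arc, develops into the unit circle.
\end{itemize}

\part{From admissible traintracks to a common graft}

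\section{Schottky traintracks}\label{s:schottky}

\begin{definition}\label{d:schottky}
Let $T$ be a traintrack. Suppose that to each switch $s$ of $\tilde T$ we assign,
$\rho$-equivariantly, a round circle $c_s$ and a bijection between the two normal
directions of $s$ and the two closed disks bounded by $c_s$. Let $X$ be a branch or a
polygon of $\tilde T$. Each vertical edge of the branch, or gap of the polygon, lies in
a switch, and the direction pointing out of $X$ selects a disk. These are the \emph{disks
of $X$}. We call $T$, with this assignment, a \emph{Schottky traintrack} if the disks of
every $X$ are pairwise disjoint.
\end{definition}

Match the ties $t$ of each branch of $\tilde T$, in order, with the concentric circles
$c_t$ of the annulus between its two disks. Along any path transverse to the ties, the
circles $c_t$ are then disjoint and nested. This uses only the condition on branches, and
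it has two consequences.

First, the disks at consecutive gaps of a polygon are disjoint, since a side joins them.
So for a maximal traintrack the condition on polygons is automatic. Second, the holonomy
along a lift $l$ of a carried closed curve maps a closed disk into its interior. It is
therefore loxodromic, and the circles of the ties met by $l$ foliate
$\rs\setminus\Fix(l)$.

The next lemma is the only place where the hypothesis of Theorem \ref{main} enters.

\begin{lemma}\label{spun}
Let $\rho$ be purely loxodromic and let $\lambda=\lambda(a,m)$ be a spun lamination. If the
boxes are small enough, Construction \ref{boxes} yields a traintrack that can be made into
a Schottky traintrack.
\end{lemma}

\begin{proof}
If $l\neq l'$ are components of $\tilde a$, then $\Fix(l)\cap\Fix(l')=\emptyset$. Otherwise
the commutator of generators of their stabilizers would be a nontrivial element with
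parabolic or trivial holonomy.

There is one box on each component of $a$. Let $l$ be a lift of this component, let $\gamma$
generate its stabilizer, and normalize so that $\rho(\gamma)z=\mu z$ with $|\mu|>1$. Orient
$l$ in the direction of $\gamma$. To the back and front edges of one lifted box on $l$ assign
the circles $|z|=1$ and $|z|=|\mu|^{1/2}$, matching the forward direction with the disk
containing $\infty$. Extend equivariantly, and keep these circles fixed as the boxes shrink.

The condition of Definition \ref{d:schottky} holds for the boxes and for the segments that run
once around $a$. The only other segments are the middle segments of the finitely many isolated
leaves. A lifted isolated leaf is asymptotic to two distinct components $l,l'$ of $\tilde a$.
As the boxes shrink, its middle segment ends on boxes farther and farther along $l$ and $l'$.
Its two disks thus shrink to a point of $\Fix(l)$ and a point of $\Fix(l')$, and eventually
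they are disjoint. This settles the branches, and hence the polygons with two gaps.

The vertices of a complementary ideal polygon of $\tilde\lambda$ are endpoints of distinct
components of $\tilde a$, since no such component is a side or a diagonal of it. So the disks
of the truncated polygon also shrink to distinct points.
\end{proof}

\subsection{Admissibility and grafting}
A developing map $f$ is \emph{adapted} to a Schottky traintrack $T$ if $f(t)\subset c_t$ for
every tie $t$ of $\tilde T$. We call $T$ \emph{admissible} on $C$ if $C$ has an adapted
developing map.

Suppose that two adapted maps $f,f'$ agree on the closed polygons. On a tie $t$ they are locally
injective paths in $c_t$ with the same endpoints, and with the same direction because both maps
preserve orientation. So $f'$ makes an integer number of turns more than $f$. This integer is
constant on each branch. Since $f=f'$ on the gaps, these integers form a weight, which we denote
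by $f'-f$.

\begin{lemma}\label{graft}
Let $f$ be a developing map of $C$ adapted to $T$.
\begin{enumerate}
\item[(i)] If $f'-f=0$, then $f'$ is also a developing map of $C$.
\item[(ii)] Every multiloop $M\subset T$ transverse to the ties is admissible, and $\Gr_M(C)$ has
an adapted developing map $f'$ for which $f'-f$ is the weight of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On each tie the two maps differ by a unique reparametrization fixing the endpoints. Together
with the identity on the polygons, these give a homeomorphism of $S$ isotopic to the identity.

(ii) Distinct points of a lift $l$ develop into disjoint circles, so $f|l$ is injective. The strip
inserted along $l$ is $\rs\setminus\Fix(l)$ slit along $f(l)$, and it is foliated by the slit circles
$c_t$. Grafting therefore adds one full turn to a tie at each of its intersections with $M$, and
leaves the polygons unchanged.
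\end{proof}

Given $f$, we may thus write $\Gr_w(C)$ for a nonnegative weight $w$. It is a graft of $C$ along a
single multiloop, and
\begin{equation}\label{add}
\Gr_{w'}(\Gr_w(C))=\Gr_{w+w'}(C).
\end{equation}

\section{Completions of polygons}\label{s:polygons}

Let $D_1,\dots,D_k$ be disjoint closed round disks, where $k\geq2$ and indices are taken modulo $k$.
Let $A_i$ be the annulus between $D_{i-1}$ and $D_i$. A \emph{polygon over} these disks is a compact
oriented disk $X$, whose boundary consists alternately of $k$ gaps and $k$ sides, with an
orientation-preserving immersion $f\colon X\to\rs$ such that
\begin{itemize}
\item the $i$th gap maps into $\partial D_i$, and nearby points of $X$ map outside $D_i$;
\item the side between gaps $i-1$ and $i$ maps homeomorphically onto a crossing arc of $A_i$.
\end{itemize}
The polygons of an admissible traintrack are examples.

A lift of the $i$th side cuts the universal cover of $A_i$ into two half-strips. Glue to this side the
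half-strip $E_i$ for which $f$ extends as an immersion. Doing so for all $i$ gives the
\emph{completion} $f\colon Y\to\rs$ of $X$, with \emph{collars} $E_1,\dots,E_k$. The surface $Y$ is
simply connected, and its boundary consists of lines $B_i$ covering the circles $\partial D_i$.

The spherical metric pulls back to a complete length metric on $Y$. So the only obstruction to lifting a
rectifiable path is that it enters the interior of $D_i$ while its lift is on $B_i$. Let $P$ be $\rs$
minus the interiors of all the $D_i$. Since $B_i$ is open and closed in $f^{-1}(D_i)$, we conclude that
\begin{equation}\label{cover}
f^{-1}(P)\to P\quad\text{and}\quad f^{-1}(D_i)\setminus B_i\to D_i\quad\text{are covering maps.}
\end{equation}

\begin{lemma}\label{rigid}
If $k=2$, then $Y$ is the universal cover of the annulus $P$. If $k=3$, then $(Y,f)$ is determined up to
isomorphism by the three disks and their cyclic order.
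\end{lemma}

\begin{proof}
Let $k=2$. By \eqref{cover}, the component of $f^{-1}(P)$ containing a collar is a strip bounded by $B_1$
and $B_2$. It is open and closed in $Y$, so it equals $Y$.

Let $k=3$. Cut $P$ into two hexagons along disjoint arcs $\alpha_{12},\alpha_{23},\alpha_{31}$, where
$\alpha_{ij}$ joins $\partial D_i$ to $\partial D_j$. Consider a lift of $\alpha_{12}$ that joins $B_1$ to
$B_2$, and a lifted hexagon $Q$ adjacent to it. By \eqref{cover} there are two possibilities for the edge of
$Q$ over $\partial D_3$.
\begin{enumerate}
\item[(a)] It lies on $B_3$.
\item[(b)] It lies on a disk mapped homeomorphically onto $D_3$. Then this disk and the two hexagons around
it form a copy of $A_2$ slit along $\alpha_{12}$. The far edge of this copy is another lift of $\alpha_{12}$
joining $B_1$ to $B_2$, from which we can continue.
\end{enumerate}
If (b) occurs forever, the slit annuli form a half-strip. This half-strip is open and closed in the part of $Y$
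on that side of the initial arc, so it is all of that part.

Start far out in the collar between $B_1$ and $B_2$, and move toward the side containing $B_3$. Then (a) must
eventually occur, which gives a hexagon $Q$ with edges on all three boundary lines. Beyond each of its three
other edges one boundary line is absent, so there (b) occurs forever, with the indices permuted. Hence $Y$ is $Q$
with three half-strips attached. The two hexagons of $P$ meet the disks in opposite cyclic orders, so the cyclic
order determines $f(Q)$.
\end{proof}

Now let $T$ be admissible on $C$, and let $X$ be one of its polygons. Each collar of $X$ is foliated by half-lines
covering the circles $c_t$, where $t$ runs over the ties ending on that side. An \emph{enlargement} of $X$ is the
compact part of $Y$ cut off by choosing, in each collar, an arc that meets each of these half-lines once.

\begin{lemma}\label{enlarge}
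Choose an enlargement of each polygon of $T$. If all entries of the weight $w$ are large enough, then the branches
of $T$ on $\Gr_w(C)$ can be narrowed so that the polygons become the chosen enlargements.
\end{lemma}

\begin{proof}
For some $N$, the enlargements use fewer than $N$ turns of each half-line. If $w\geq2N$ on every branch, then every
tie on $\Gr_w(C)$ makes more than $2N$ turns. The first $N$ turns of the ties issuing from a side form a copy of the
first $N$ turns of its collar, and these copies are disjoint. Transfer the required parts of them from the branches
to the polygons.
\end{proof}

The narrowed traintrack is isotopic to $T$ and is admissible with the same circles. A multiloop in it lies in the
original traintrack with the same weight, so \eqref{add} remains valid when we narrow between the two grafts.

\subsection{Structures sharing a maximal traintrack}

\begin{proposition}\label{compare}
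Let $T$ be a maximal Schottky traintrack that fully carries a multiloop. If $T$ is admissible on both $C$ and $C'$,
then $\Gr_w(C)=\Gr_{w'}(C')$ for some positive weights $w,w'$.
\end{proposition}

\begin{proof}
By Lemma \ref{rigid}, corresponding polygons on $C$ and $C'$ have isomorphic completions. The isomorphism preserves
orientation and the labels of the boundary lines, so it takes the far part of each collar into the corresponding
collar. Hence corresponding polygons have a common enlargement. Since $T$ has a positive weight, Lemma \ref{enlarge}
gives a weight $w_0$ and adapted developing maps $f,f'$ of $\Gr_{w_0}(C)$ and $\Gr_{w_0}(C')$ with isomorphic polygons.

These isomorphisms fix the sides pointwise, because a point of a side is determined by the circle $c_t$ through its
image. So they extend to a homeomorphism of $S$ that preserves each tie and is isotopic to the identity. We may
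therefore assume that $f=f'$ on the polygons. Put $u=f'-f$, and choose a positive weight $w_1$ with $w_1+u$ positive.
By Lemma \ref{graft} and \eqref{add},
\[
\Gr_{w_0+w_1+u}(C)=\Gr_{w_0+w_1}(C').\qedhere
\]
\end{proof}

\subsection{Admissible loops on diagonal extensions}

\begin{proposition}\label{diagonals}
Let $T$ be a Schottky traintrack that is admissible on $C$ and fully carries a multiloop. Let $T'$ be a diagonal
extension of $T$. Then, for some weight $w$, every multiloop carried by $T'$ is isotopic to an admissible multiloop on
$\Gr_w(C)$.
\end{proposition}

\begin{proof}
Let $Y$ be the completion of a polygon. For each new branch, joining gaps $i<j$, we shall find an arc in $Y$ from $B_i$
to $B_j$ that maps homeomorphically onto a crossing arc of the annulus between $D_i$ and $D_j$. These arcs will be
disjoint.

This suffices. Indeed, the arcs lie in enlargements, so by Lemma \ref{enlarge} we can draw them in the polygons on some
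$\Gr_w(C)$. Take thin neighborhoods of them, on which the developing map is injective, as the new branches. A lift of a
loop carried by $T'$ then develops onto a concatenation of crossing arcs of successive nested annuli. So the loop is
admissible.

To find the arcs, choose for each new branch a smooth Jordan curve $\delta$ in the interior of $P$ that separates
$D_i,\dots,D_{j-1}$ from the other disks. The new branches do not cross, so any two of the sets $\{i,\dots,j-1\}$ are
nested or disjoint. We can thus take the curves $\delta$ to be disjoint.

The curve $\delta$ is essential in $A_i$ and $A_j$, and inessential in every other $A_h$. Hence the properly embedded
$1$-manifold $f^{-1}(\delta)\subset Y$ has exactly two ends, one in $E_i$ and one in $E_j$. It therefore contains exactly
one line, which runs from $E_i$ to $E_j$. The lines for different branches are disjoint.

Next we divert the ends of these lines to the boundary. Fix a collar $E_i$. The curves $\delta$ whose lines have an end in
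$E_i$ are nested around $D_i$, and we treat them in order, starting with the innermost. Choose a simple arc
$\alpha\subset P$ from $\delta$ to $\partial D_i$ whose interior misses $\delta\cup\partial P$. Follow the line far into
$E_i$, and then leave it along a lift of $\alpha$, which ends on $B_i$. If we go far enough, this lift misses the lines
already diverted and those with no end in $E_i$. It misses the remaining lines because $\alpha$ misses their curves.

After treating all collars, we have disjoint arcs with the required endpoints. The image of each follows a simple arc up
to $\delta$, runs along $\delta$, perhaps many times, and leaves along a simple arc on the other side of $\delta$. Take a
thin neighborhood $\delta\times[-1,1]$ that these two simple arcs meet in vertical segments. Perturb the middle part of the
arc, within the lift of this neighborhood, so that the second coordinate is strictly monotone. Its image becomes an
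embedded spiral, and $f$ is now injective on the whole arc. The arcs stay disjoint if the neighborhoods are thin.
\end{proof}

\section{Existence of admissible traintracks}\label{s:exist}

\begin{proposition}\label{exist}
For every $C\in\PP_\rho$ there is a maximal Schottky traintrack that is admissible on $C$ and fully carries a spun
lamination $\lambda(a,m)$, with $a$ a loop.
\end{proposition}

\begin{proof}
Let $(\tau,L)$ be the Thurston coordinates of $C$. Choose loops $a_n$ converging projectively to $L$, or arbitrary loops if
$L$ is empty. By Lemma \ref{arcs}(i) there are maximal laminations $\lambda(a_n,m_n)$. A subsequence converges in $\GL$ to a
maximal lamination $\lambda$, which contains $|L|$. Since being fully carried is an open condition, it suffices to find a
maximal admissible Schottky traintrack that fully carries $\lambda$.

We perform Construction \ref{boxes} on $\Lambda=\kappa^{-1}(\lambda)$, which is $\lambda$ with some closed leaves thickened to
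annuli. For each of the chosen points $q\in\lambda$, take a box slightly larger than the fiber $\kappa^{-1}(q)$. We take it to
be a Euclidean rectangle in the coordinate $\log z_p$ of \S\ref{s:thurston}, where $p$ lies in the fiber, so that its ties
develop into circles $|z_p|=\text{const}$. Assign to each switch the circle into which it develops, and match its normal
directions with disks by means of $f$. The condition of Definition \ref{d:schottky} holds for the boxes.

Let $\sigma$ be a lifted segment, from $p$ to $p'$. In the coordinate $z_p$ it develops onto an interval $[1,r]$, and
$z_{p'}=z_p/r$. Here $\log r$ is the length of $\kappa(\sigma)$. As $\sigma$ joins two different lifted boxes, this length has a
positive lower bound that is independent of $\sigma$ and of the size of the boxes, once they are small.

As the boxes shrink, the circles at the two ends of $\sigma$ converge to the unit circle in the coordinates $z_p$ and $z_{p'}$
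respectively. By the continuity of these coordinates, the convergence is uniform in $\sigma$. So, for small boxes, the two
circles are disjoint and both separate $0$ from $\infty$. The ray $(0,\infty)$ meets every round circle separating $0$ from
$\infty$ exactly once. Hence $\sigma$ develops onto a crossing arc of the annulus between the two circles, meeting each
concentric circle once. In particular the two disks of its branch are disjoint. The traintrack is maximal, so it is a Schottky
traintrack.

The rectangle between the two outermost segments of a parallel family is now a polygon over two disks. By Lemma \ref{rigid} it
embeds in the universal cover of the annulus, so it is foliated by arcs developing into the concentric circles. Use these arcs as
ties, and thicken by prolonging the ties slightly along their circles. The resulting traintrack is admissible on $C$.
\end{proof}

\section{Multiloops reachable by grafting}\label{s:travel}

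We now deduce Theorem \ref{main} from Theorem \ref{lifting}, whose proof in Part \ref{p:lifting} does not use this section. Let
$\rho$ be purely loxodromic. Call a multiloop \emph{reachable} if it is isotopic to an admissible multiloop on some structure
obtained from $C_\sharp$ by finitely many grafts. Let $\RR\subset\GL$ be the closure of the set of reachable multiloops.

\begin{lemma}\label{step}
Let $\lambda\in\RR$ be a spun lamination, and let $\lambda'\in\GL$ contain $\lambda$ or be contained in it. Then $\RR$ contains
every spun lamination in some neighborhood of $\lambda'$.
\end{lemma}

\begin{proof}
Let $T$ be the Schottky traintrack that Lemma \ref{spun} gives for $\lambda$. Since $\lambda\in\RR$, it fully carries a reachable
multiloop. By Theorem \ref{lifting}, $T$ is admissible on a structure obtained from $C_\sharp$ by grafts. Some diagonal extension
of $T$ carries $\lambda'$, and hence carries all laminations in an open neighborhood of $\lambda'$. By Proposition
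\ref{diagonals}, every multiloop in this neighborhood is reachable. Finally, a spun lamination is a limit of multiloops.
\end{proof}

\begin{proposition}\label{all}
The set $\RR$ contains $\lambda(a,m)$ for every loop $a$ and every multiloop $m$ that fills with $a$.
\end{proposition}

\begin{proof}
Call a loop $a$ \emph{good} if some $\lambda(a,m)$ lies in $\RR$. By Lemmas \ref{arcs}(ii) and \ref{step}, every $\lambda(a,m)$
then lies in $\RR$. A good loop exists: apply Proposition \ref{exist} to $C_\sharp$, and note that all multiloops near the
resulting spun lamination are reachable by Lemma \ref{graft}. The curve graph of $S$, in which disjoint loops are adjacent, is
connected \cite[\S4.1]{FM}. So it remains to show that if $a$ is good, then so is any loop $b$ disjoint from $a$ and not isotopic
to it.

Choose a loop $m$ that fills with each of $a$ and $b$, and write $\tw$ for the left Dehn twist. As $p,q\to\infty$, the loops
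$\tw_a^p\tw_b^q(m)$ converge to $\nu=\lambda(a\cup b,m)$. Letting one exponent tend to infinity first, we get
\[
\lim_{q\to\infty}\lambda(a,\tw_b^q(m))=\nu=\lim_{p\to\infty}\lambda(b,\tw_a^p(m)).
\]
Since $\RR$ is closed, the first equality gives $\nu\in\RR$. By Lemma \ref{step} with $\lambda=\lambda'=\nu$, the second shows that
$b$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be the maximal Schottky traintrack that Proposition \ref{exist} gives for $C_\flat$. By Proposition \ref{all}, it fully
carries a lamination in $\RR$, and hence a reachable multiloop. By Theorem \ref{lifting}, $T$ is admissible on a structure $C$
obtained from $C_\sharp$ by grafts. Proposition \ref{compare} gives
\[
\Gr_w(C)=\Gr_{w'}(C_\flat).
\]
The left side is obtained from $C_\sharp$ by a finite sequence of grafts along loops. The right side is the graft of $C_\flat$ along
one multiloop.
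\end{proof}

\part{From an admissible multiloop to an admissible traintrack}\label{p:lifting}

\section{Lifting circles to the complement of the multiloop}

Let $T$, $C$ and $M$ be as in Theorem \ref{lifting}. After an isotopy, $M$ lies in the interior of $T$, is transverse to the ties,
and meets every branch. Let $f$ be a developing map of $C$ for which this representative is admissible. So far $f$ bears no relation
to the circles of $T$.

A \emph{rung} is an arc of a switch between two consecutive points of $M$. A lifted rung $r$ inherits a circle $c_r$ from its switch.
The rungs cut $S\setminus M$ into disks, which we call \emph{tiles}. A tile is either a rectangle between consecutive strands of $M$
in a branch, or a polygon of $T$ extended out to $M$, with one rung for each gap. In both cases the outward disks at its rungs are
pairwise disjoint, by Definition \ref{d:schottky}.

Let $F$ be the closure of a component of $\tilde S\setminus\tilde M$. Its tiles are glued along rungs in the pattern of a locally
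finite tree.

\begin{lemma}\label{pingpong}
\leavevmode
\begin{enumerate}
\item[(i)] The circles of the rungs of $F$ are pairwise disjoint. For each $\epsilon>0$, only finitely many have spherical diameter at
least $\epsilon$.
\item[(ii)] Let $r$ be a rung and $l$ a boundary line of $F$. Then $c_r$ misses $\Fix(l)$, and it separates the two points of $\Fix(l)$
if and only if $r$ has an endpoint on $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\neq r'$ be rungs of $F$. By induction along the tree, the disk of $r'$ that points away from $r$ lies in the interior of the disk
of $r$ that points toward $r'$. In particular the circles are disjoint. There are finitely many tiles in $S$, so the hyperbolic planes
spanned by the circles of any one tile are a definite distance apart. By nesting, the distance between the planes of $r$ and $r'$ grows
at least linearly with their distance in the tree. Thus only finitely many planes meet a compact subset of hyperbolic space, which
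proves (i).

Rungs of $F$ occur along $l$ infinitely often in both directions. Toward either end of $l$, their disks pointing away from $r$ shrink to
the corresponding point of $\Fix(l)$. That point therefore lies in the interior of the disk of $r$ pointing toward this end. This proves
(ii), since $r$ separates the two ends of $l$ in $F$ exactly when it has an endpoint on $l$.
\end{proof}

The two endpoints of a rung lie on different boundary lines, because the circles met by one line are all distinct.

For each boundary line $l$ of $F$, the lift of $f|l$ cuts the plane $U_l$ of \S\ref{s:grafting} into two halves. Glue to $l$ the
\emph{half-plane} $H_l$ for which $f$ extends as a local homeomorphism. We obtain a surface $\hat F$ without boundary and a local
homeomorphism $\hat f\colon\hat F\to\rs$, equivariant under the stabilizer $\Gamma$ of $F$.

\begin{lemma}\label{line}
For every rung $r$ of $F$, the preimage $\hat f^{-1}(c_r)$ has exactly one noncompact component $r^*$. If $r$ joins $l$ to $l'$, then $r^*$
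is a line with one end in $H_l$ and the other in $H_{l'}$.
\end{lemma}

\begin{proof}
The preimage is a properly embedded $1$-manifold without boundary, and we count the ends of its noncompact components.

Choose a compact set $K$ with $\Gamma K=F$. There is an $\epsilon>0$ such that every $x\in K$ has a neighborhood in $\hat F$ that is mapped
homeomorphically onto the $\epsilon$-disk about $\hat f(x)$. So a circle of diameter less than $\epsilon$ has only closed lifts through $K$.
By Lemma \ref{pingpong}(i), this applies to $\rho(\gamma)^{-1}c_r=c_{\gamma^{-1}r}$ for all but finitely many $\gamma\in\Gamma$. By
equivariance, the noncompact components of $\hat f^{-1}(c_r)$ meet only finitely many of the sets $\gamma K$. Each of their ends therefore
eventually leaves $F$ and stays in one half-plane $H_l$.

If $c_r$ does not separate $\Fix(l)$, then its preimage in $U_l$ consists of closed curves, and $H_l$ contains no end. If $c_r$ separates
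$\Fix(l)$, then its preimage in $U_l$ is a single line invariant under $2\pi i\Z$, and $H_l$ contains exactly one end of this line. By Lemma
\ref{pingpong}(ii), there are exactly two ends in all, and they lie in the stated half-planes.
\end{proof}

\section{Proof of Theorem \ref{lifting}}

The lines $r^*$ depend equivariantly on $r$. For different rungs of $F$ they are disjoint, since their circles are. We first join them across
the grafting cylinders.

Let $l$ be a component of $\tilde M$. The circles $c_t$ of the ties met by $l$ foliate $\rs\setminus\Fix(l)$, and they lift to a foliation of
$U_l$ by lines. Choose a line $l^0\subset U_l$ that is invariant under the stabilizer of $l$ and crosses each leaf once. To do so, join a
point to its image under a generator by an arc transverse to the leaves, and take the union of its translates. Being periodic, $l^0$ stays a
bounded distance from the lift of $f|l$.

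Let $N$ be large and put $C^*=\Gr_M^{2N}(C)$. The strip inserted along $l$ contains the $N$th deck translate $l^*$ of $l^0$. The lines $l^*$
project to a multiloop $M^*$ on $C^*$ isotopic to $M$. The complementary region of $\tilde M^*$ that contains $F$ is the part of $\hat F$ cut
off by one line $l^*$ in each half-plane $H_l$. These lines recede from $F$ as $N\to\infty$.

Outside a compact arc, each $r^*$ consists of two rays in the leaves over $c_r$, and there are only finitely many rungs in $S$. So, for large
$N$, the line $r^*$ meets $l^*$ only if $r$ has an endpoint on $l$. In that case it meets $l^*$ exactly once, at the point over $c_r$. Truncate
each $r^*$ at its two such points.

By an isotopy, choose the marking $S\to C^*$ to take $M$ to $M^*$, with a lift that sends the point of $l$ on a tie $t$ to the point of $l^*$
over $c_t$. Then $r$ and the truncated $r^*$ have the same endpoints in the same simply connected complementary region. In $S$ cut along $M$,
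the rungs and the arcs $r^*$ are thus two systems of disjoint simple arcs that are homotopic relative to their endpoints. Such systems are
ambient isotopic relative to the boundary \cite[\S1.2]{FM}. Hence $C^*$ has a developing map $f^*$ with
\[
f^*(r)\subset c_r\ \text{ for every rung }r,\qquad f^*(t\cap\tilde M)\subset c_t\ \text{ for every tie }t.
\]

It remains to straighten the other ties. Consider a rectangle between consecutive strands of $\tilde M$ in a branch. Its horizontal sides
develop onto crossing arcs of the annulus of that branch, meeting each concentric circle once. Its rungs develop into the boundary circles. Near
each rung the rectangle develops into the annulus, since this is so at the corners. It is therefore a polygon over the two disks of the branch.
By Lemma \ref{rigid} it embeds in the universal cover of the annulus, so it is foliated by arcs developing into the circles $c_t$.

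After an isotopy inside these rectangles, $f^*$ maps the part of each tie $t$ between the outermost strands into $c_t$. Prolong these parts
slightly beyond the outermost strands, along their circles. This gives a traintrack isotopic to $T$ whose ties all develop into the prescribed
circles. Thus $T$ is admissible on $\Gr_M^{2N}(C)$.\qed

\begin{thebibliography}{GKM00}

\bibitem[Ba10]{Baba10} S.~Baba, \emph{A Schottky decomposition theorem for complex projective structures}, Geom. Topol. \textbf{14} (2010), 117--151.

\bibitem[Ba12]{Baba12} S.~Baba, \emph{Complex projective structures with Schottky holonomy}, Geom. Funct. Anal. \textbf{22} (2012), 267--310.

\bibitem[Ba15]{Baba15} S.~Baba, \emph{$2\pi$-grafting and complex projective structures, I}, Geom. Topol. \textbf{19} (2015), 3233--3287.

\bibitem[Ba17]{Baba17} S.~Baba, \emph{$2\pi$-grafting and complex projective structures with generic holonomy}, Geom. Funct. Anal. \textbf{27} (2017), 1017--1069; arXiv:1307.2310.

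\bibitem[Ba19]{Baba19} S.~Baba, \emph{On Thurston's parameterization of $\mathbb{C}\mathrm{P}^1$-structures}, arXiv:1904.00588.

\bibitem[BE88]{BE} B.~H.~Bowditch and D.~B.~A.~Epstein, \emph{Natural triangulations associated to a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem[CDF14]{CDF} G.~Calsamiglia, B.~Deroin and S.~Francaviglia, \emph{The oriented graph of multi-graftings in the Fuchsian case}, Publ. Mat. \textbf{58} (2014), 31--46.

\bibitem[CEG87]{CEG} R.~D.~Canary, D.~B.~A.~Epstein and P.~Green, \emph{Notes on notes of Thurston}, Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. \textbf{111}, Cambridge Univ. Press, 1987, 3--92.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[GKM00]{GKM} D.~Gallo, M.~Kapovich and A.~Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. (2) \textbf{151} (2000), 625--704.

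\bibitem[Go87]{Goldman} W.~M.~Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. \textbf{25} (1987), 297--326.

\bibitem[Ha86]{Harer} J.~L.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem[It07]{Ito} K.~Ito, \emph{Exotic projective structures and quasi-Fuchsian space, II}, Duke Math. J. \textbf{140} (2007), 85--109.

\bibitem[KT92]{KT} Y.~Kamishima and S.~P.~Tan, \emph{Deformation spaces on geometric structures}, Aspects of low-dimensional manifolds, Adv. Stud. Pure Math. \textbf{20}, 1992, 263--299.

\bibitem[KP94]{KP} R.~S.~Kulkarni and U.~Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. \textbf{216} (1994), 89--129.

\bibitem[Mo09]{Mondello} G.~Mondello, \emph{Riemann surfaces, ribbon graphs and combinatorial classes}, Handbook of Teichm\"uller theory, Vol.~II, Eur. Math. Soc., 2009; arXiv:0705.1792.

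\bibitem[Ne32]{Nevanlinna} R.~Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten}, Acta Math. \textbf{58} (1932), 295--373.

\bibitem[PH92]{PH} R.~C.~Penner with J.~L.~Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton Univ. Press, 1992.

\end{thebibliography}

\end{document}
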